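\documentclass{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[authoryear,round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\KL}{d_{\mathrm{KL}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qh}{\widehat{q}}
\newcommand{\rfcs}{\texttt{repeated-FCS-Detector}}
\newcommand{\afcs}{\texttt{adaptive-FCS-Detector}}

\title{Reducing sequential change detection to sequential estimation\\ with the optimal delay}
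\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the sequential detection of a change in a functional of the data distribution, when its values before and after the change are both unknown. Shekhar and Ramdas showed that repeatedly started level-$(1-\alpha)$ confidence sequences yield a detector with average run length at least $1/\alpha$. We prove that this remains true when the error levels depend on the data and on the candidate parameter, as long as their supremum has mean at most $\alpha$. This freedom leads to a detector with optimal delay. For a change after $c\log(1/\alpha)$ observations, its expected delay is $\alpha^{-(1-cB)+o(1)}$ if $cB<1$, and $(D(c)+o(1))\log(1/\alpha)$ if $cB>1$. Here $B$ is a R\'enyi divergence of order $1/2$ and $D(c)$ is explicit. Both rates are best possible among detectors whose probability of a false alarm by time $n$ is at most $\alpha n$. The upper bounds hold uniformly over all later changepoints, and they cover bounded means and arbitrary changes of distribution. We also exhibit a range of changepoints in which our delay is logarithmic in $1/\alpha$, while that of every e-detector in the filtration of the observations is polynomial.
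\end{abstract}

\section{Introduction}\label{sec:intro}

We study \emph{sequential change detection} (SCD) for a functional $\theta\in\Theta$ of a stream $X_1,X_2,\ldots$ with values in a space $\X$. Each value of $\theta$ comes with a class of \emph{no-change laws} for the whole stream, under which the observations may be dependent. For an unknown $T\in\mathbb N\cup\{\infty\}$:
\begin{itemize}
\item the first $T$ observations follow a no-change law with parameter $\theta_0$;
\item the later observations follow a law with parameter $\theta_1\ne\theta_0$.
\end{itemize}
All that is known is a set $\Theta_0\subset\Theta$ containing $\theta_0$. The problem is \emph{non-partitioned} if $\Theta_0=\Theta$, and \emph{partitioned} if $\theta_1\notin\Theta_0$. To allow randomized rules, let $U_1,U_2,\ldots$ be i.i.d.\ uniform on $[0,1]$ and independent of the data, and put $\F_n=\sigma(X_i,U_i:i\le n)$. We write $\Prob_T$ and $\E_T$ when the changepoint is $T$, and set $L=\log(1/\alpha)$.

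\begin{problem}[SCD]\label{prob:scd}
Given $\alpha\in(0,1)$, call a stopping time $\tau\ge1$ \emph{$\alpha$-valid} if, under every no-change law with parameter in $\Theta_0$,
\begin{equation}\label{eq:valid}
\E_\infty[\tau]\ge1/\alpha\qquad\text{and}\qquad \Prob_\infty(\tau\le n)\le\alpha n\quad\text{for all }n\ge1.
\end{equation}
Find an $\alpha$-valid $\tau$ whose detection delay $\E_T[(\tau-T)^+]$ is as small as possible.
\end{problem}

The first condition in \eqref{eq:valid} bounds the average run length (ARL). The second is needed for optimality at a given $T$ to have a meaning. Without it, one could stop at time $T+1$ with probability $1-\eps$, and otherwise run a detector with ARL $1/(\eps\alpha)$. See \citet{ramdas26a,ramdas26b} for a discussion of these conditions.

The classical theory of SCD \citep{page54,lorden71,lai98} treats partitioned problems. So do the e-detectors of \citet{shin24}, and the sharp bounds of \citet{ram26a} for bounded means. For the non-partitioned problem, \citet{shekhar23} introduced the \rfcs, which starts a confidence sequence (CS) at each time and stops once these sequences have no common point. Their main theorem is that its ARL is at least $1/\alpha$. They also bound its delay in terms of the widths of the CSs, conditionally on a good event and for independent post-change data.

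The strongest results that we know for the non-partitioned problem concern late changes. \citet{saha26} minimize an e-detector over the candidate no-change laws and prove first-order optimality. Their expected delay bounds for sub-Gaussian and bounded means assume that
\begin{equation}\label{eq:late}
T/L\to\infty\qquad\text{and}\qquad \log T=o(L),
\end{equation}
and their general theory uses local uniform-growth conditions. \citet{bhatt26} attain the delay $(1+o(1))L/\KL(p_1\|p_0)$ for a change between unrestricted laws $p_0$ and $p_1$, also in a late-changepoint regime. These two detectors and the \rfcs\ all satisfy \eqref{eq:valid} for their respective no-change laws. When $T/L\to\infty$, however, the pre-change parameter is known to first order. This leaves open how many pre-change observations are needed for quick detection, and what it costs to have few. We answer both questions by a reduction to the following objects.

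\begin{definition}[Family of CSs]\label{def:cs}
A family of CSs consists of sets $C^{(m)}_n(\delta)\subset\Theta$, for $n\ge m\ge1$ and $\delta>0$, that are determined by $X_1,\ldots,X_n$ and shrink as $n$ or $\delta$ increases. Under every no-change law with parameter $\theta$, we require
\begin{equation}\label{eq:cover}
\Prob_\infty\big(\exists n\ge m:\ \theta\notin C^{(m)}_n(\delta)\ \big|\ \F_{m-1}\big)\le\delta.
\end{equation}
By convention, $C^{(1)}_0(\delta)=\Theta$.
\end{definition}

Typically $C^{(m)}$ is an ordinary CS applied to $X_m,X_{m+1},\ldots$. The conditioning in \eqref{eq:cover} is then harmless if the data are independent or the CS is built from supermartingales. It is also the form of coverage that the e-detector step in the proof of \citet{shekhar23} uses.

\paragraph{Contributions.}
We extend the ARL theorem of \citet{shekhar23} to error levels that depend on the past and on the candidate parameter (Theorem~\ref{thm:arl}). The resulting detector has a nonasymptotic delay bound with leading constant $1$ in place of $3/(1-\alpha)$, without conditioning or independence (Theorem~\ref{thm:width}). Our main result is that, in a general nonparametric model, this one detector has the optimal delay for $T\sim cL$, on both sides of a sharp threshold in $c$ (Theorems~\ref{thm:upper} and~\ref{thm:lower}). The upper bound needs neither condition in \eqref{eq:late}. Finally, Theorem~\ref{thm:barrier} shows that no choice of CSs or e-processes in the schemes of \citet{shekhar23} and \citet{saha26} can achieve these rates in general.

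\section{A reduction with adaptive levels}\label{sec:scheme}

The \rfcs\ tests every candidate $\theta$ at the same level $\alpha$, however strongly the earlier data speak against it. We instead test a candidate at a level that grows with the evidence already collected against it.

\begin{definition}[\afcs]\label{def:detector}
Fix $\eta\in[0,1/2]$, let $N=\lceil2L\rceil$, and define the levels
\begin{equation}\label{eq:levels}
\alpha_m(\theta)=(1-\eta)\alpha+\frac{\eta\alpha}{N}\sum_{i=1}^N e^{i}\,\one\big\{\theta\notin C^{(1)}_{m-1}(e^{-i})\big\}.
\end{equation}
For $n=1,2,\ldots$, observe $X_n$ and form the set of surviving candidates
\[
S_n=\Big\{\theta\in\Theta_0:\ \theta\in C^{(m)}_n\big((1-\eta)\alpha_m(\theta)\big)\ \text{ and }\ U_m\ge\eta\,\alpha_m(\theta)\ \text{ for all }m\le n\Big\}.
\]
Declare a change at $\tau=\inf\{n\ge1:S_n=\emptyset\}$.
\end{definition}

Thus a candidate is removed either by a CS or by a random clock, and both act faster on implausible candidates. For a general family of CSs we assume that $\{S_n=\emptyset\}\in\F_n$. We verify this for the family used in Section~\ref{sec:optimal}.

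\begin{theorem}[ARL control with adaptive levels]\label{thm:arl}
In Definition~\ref{def:detector}, replace \eqref{eq:levels} by any positive, $\F_{m-1}$-measurable levels $\alpha_m(\theta)$ that take countably many values. Under a no-change law with parameter $\theta_0\in\Theta_0$, and with $\bar\alpha=\sup_m\alpha_m(\theta_0)$, we have
\[
\E_\infty[\tau]\ge\E_\infty[1/\bar\alpha]\ge 1/\E_\infty[\bar\alpha]
\qquad\text{and}\qquad
\Prob_\infty(\tau\le n)\le n\,\E_\infty[\bar\alpha].
\]
The levels \eqref{eq:levels} satisfy $\E_\infty[\bar\alpha]\le\alpha$, so the \afcs\ is $\alpha$-valid.
\end{theorem}

The proof is in Section~\ref{proof:arl}. For $\eta=0$ we recover the \rfcs\ and its ARL theorem. From now on we fix $\eta\in(0,1/2]$ and write
\[
\beta=(1-\eta)^2\alpha,\qquad \gamma=\eta(1-\eta)\alpha .
\]
Since $(1-\eta)\alpha_m(\theta)\ge\beta$, our detector never stops later than the \rfcs\ run with error level $\beta$.

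\begin{remark}
The sum in \eqref{eq:levels} is a calibrator of an anytime-valid p-value, in the sense of \citet{shafer11}. Multiplying a significance level by an e-value is an idea from multiple testing \citep{ignatiadis24}. An independent clock with a constant rate was used by \citet{ramdas26a} to make the ARL of an e-detector finite. Here the level and the clock rate are both adapted, separately for each $\theta$.
\end{remark}

\subsection{Bounding the detection delay}\label{sec:width}

We first give a bound for an arbitrary family of CSs, under a width assumption like that of \citet{shekhar23}.

\begin{assumption}\label{ass:width}
The space $\Theta$ has a metric in which $\theta_0$ and $\theta_1$ are at distance $\Delta$. Under $\Prob_T$, the sets $C^{(1)}_T(\delta)$ and $C^{(T+1)}_{T+k}(\delta)$ have diameters at most $w_0(T,\delta)$ and $w_1(k,\delta)$, for deterministic functions $w_0,w_1$. The second set contains $\theta_1$ with probability at least $1-\delta$.
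\end{assumption}

\begin{theorem}\label{thm:width}
Under Assumption~\ref{ass:width}, let $u(\delta)=\inf\{k\ge1:w_0(T,\delta)+w_1(k,\beta)<\Delta\}$. Then
\[
\E_T[(\tau-T)^+]\le\min\left\{u(\beta)+\frac2\eta,\ \ \min_{1\le i\le N}\Big(u(e^{-i})+\frac1\eta+\frac{(N+1)e^{-i}}{\eta^2\alpha}\Big)\right\}.
\]
\end{theorem}

The proof is in Section~\ref{proof:width}.

\begin{remark}
\citet{shekhar23} prove the bound $3u/(1-\alpha)$, where $u$ is $u(\beta)$ with $\alpha$ in place of $\beta$. Their bound is conditional on the first CS covering $\theta_0$, and it assumes independent post-change data. It says nothing when $w_0(T,\alpha)\ge\Delta$, whereas the second term above can still be much smaller than $1/\alpha$.
\end{remark}

\subsection{A general nonparametric model: the optimal delay}\label{sec:optimal}

Let $\M$ be the set of Borel probability measures on $\X$, with the weak topology, and write $q(f)=\int f\,dq$.

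\begin{assumption}\label{ass:model}
The spaces $\X$ and $\Theta$ are compact metric spaces, and $\Theta_0$ is closed. Each $\theta$ indexes a nonempty convex set $\cP_\theta\subset\M$, and $\{(\theta,p):p\in\cP_\theta\}$ is closed. The no-change laws with parameter $\theta$ are those under which the conditional law of each $X_n$, given the past, lies in $\cP_\theta$. For $T<\infty$ the stream has law $p_0^T\otimes p_1^\infty$, where $p_i$ belongs to $\cP_{\theta_i}$ and to no other $\cP_\theta$.
\end{assumption}

Unbounded data can be handled by compactification, as in Section~\ref{sec:examples}. Fix a sequence $f_1=0,f_2,f_3,\ldots$ that is dense in the continuous functions on $\X$, and define
\[
\psi_\theta(f)=\log\max_{p\in\cP_\theta}p(e^f),\qquad
I_R(q,\theta)=\max_{r\le R}\{q(f_r)-\psi_\theta(f_r)\},\qquad
I(q,\theta)=\min_{p\in\cP_\theta}\KL(q\|p).
\]
Let $\qh_{m,k}$ be the empirical law of $X_m,\ldots,X_{m+k-1}$, and let $W=\lceil L^2\rceil$. We use the CSs
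\begin{equation}\label{eq:ucs}
C^{(m)}_n(\delta)=\Big\{\theta:\ k\,I_r(\qh_{m,k},\theta)\le\log(1/\delta)+r\ \text{ for all }1\le r\le k\le\min(n-m+1,W)\Big\}.
\end{equation}
They do not depend on $T$, $p_0$ or $p_1$. For a single weakly compact null class, e-processes with the optimal growth rate were constructed by \citet{ram26b}. The form \eqref{eq:ucs} makes it easy to control all $\theta$ at once.

The delay is governed by the quantities
\begin{align*}
J(c,d)&=\inf_{\theta\in\Theta_0}\{c\,I(p_0,\theta)+d\,I(p_1,\theta)\},
&D(c)&=\inf\{d>0:J(c,d)>1\},\\
\rho(p_0,p)&=\int\sqrt{dp_0\,dp},
&B&=\inf_{p\in\cP_{\theta_1}}\{-2\log\rho(p_0,p)\}.
\end{align*}
If $\theta_1\notin\Theta_0$, we set $B=\infty$ instead. The quantity $-2\log\rho$ is the R\'enyi divergence of order $1/2$. We always have $B>0$, because $\rho(p_0,p)\to1$ forces $p\to p_0$, and the closed set $\cP_{\theta_1}$ does not contain $p_0$.

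\begin{theorem}[Delay of the \afcs]\label{thm:upper}
Under Assumption~\ref{ass:model}, the \afcs\ with the CSs \eqref{eq:ucs} is $\alpha$-valid. For every $p_0,p_1$ and every $c>0$, the following hold as $\alpha\to0$.
\begin{itemize}
\item[(a)] If $cB>1$, then $D(c)<\infty$ and
\[
\sup_{cL\le T<\infty}\E_T[(\tau-T)^+]\ \le\ \sup_{cL\le T<\infty}\E_T[\tau-T\mid\tau>T]\ \le\ (D(c)+o(1))\,L .
\]
\item[(b)] If $cB\le1$, then $\sup_{cL\le T<\infty}\E_T[(\tau-T)^+]\le\alpha^{-(1-cB)-o(1)}$.
\item[(c)] In either case, $\sup_{cL\le T<\infty}\Prob_T(\tau>T+dL)\to0$ for every $d>D(c)$.
\end{itemize}
Moreover, $D(c)$ decreases to $1/I(p_1,\theta_0)$ as $c\to\infty$.
\end{theorem}

These rates cannot be improved, even by a detector designed for the given $c$, $p_0$ and $p_1$.

\begin{theorem}[Matching lower bounds]\label{thm:lower}
Under Assumption~\ref{ass:model}, let $\tau'=\tau'_\alpha$ be any $\alpha$-valid stopping times.
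\begin{itemize}
\item[(a)] Let $T=\lceil cL\rceil$ and $D(c)<\infty$. Then $\Prob_T(\tau'\le T+dL)\to0$ for $0<d<D(c)$. Hence $\E_T[(\tau'-T)^+]\ge(D(c)-o(1))L$.
\item[(b)] For every $\alpha\in(0,1)$ and $T\ge1$,
\[
\E_T[(\tau'-T)^+]\ge\frac{e^{-TB}}{\alpha(1+L)}-T .
\]
If $T=\lceil cL\rceil$ and $cB<1$, the right side is $\alpha^{-(1-cB)+o(1)}$.
\end{itemize}
\end{theorem}

The proofs are in Sections~\ref{proof:upper} and~\ref{proof:lower}. Together, the two theorems show that $L/B$ pre-change observations are, to first order, necessary and sufficient for a logarithmic expected delay.

\begin{remark}[Late changes]
If $t_\alpha/L\to\infty$, letting $c\to\infty$ in Theorem~\ref{thm:upper}(a) gives
\[
\sup_{t_\alpha\le T<\infty}\E_T[\tau-T\mid\tau>T]\le\big(1/I(p_1,\theta_0)+o(1)\big)L .
\]
For bounded means, this is the bound that \citet{saha26} prove under \eqref{eq:late}. Here it needs no upper limit on $T$. In particular it holds for $T\gg1/\alpha$, where the conditioning event is very unlikely.
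\end{remark}

\subsection{Three examples}\label{sec:examples}

\paragraph{Bounded means.} Let $\X=\Theta=[0,1]$, and let $\cP_\theta$ be the set of laws with mean $\theta$. The no-change laws are all streams with a constant conditional mean. For the non-partitioned problem, \citet{shekhar23} obtain a conditional delay $O(\log(1/\alpha K_1)/K_1)$, with $K_1=\inf_{|\theta-\theta_0|\le\Delta/2}I(p_1,\theta)$, provided that $T\ge64\log(64/\Delta^2\alpha)/\Delta^2$. Theorems~\ref{thm:upper} and~\ref{thm:lower} give the exact constant and the exact threshold on $T$. For the partitioned problem they give the exact constant $D(c)$ for every $c$. It is at most the worst-case constant $1/\inf_{\theta\in\Theta_0}I(p_1,\theta)$ of \citet{ram26a}.

\paragraph{Arbitrary changes of distribution.} Let $\Theta_0=\Theta=\M$ and $\cP_\theta=\{\theta\}$, so that the no-change laws are all i.i.d.\ laws. Then $B=-2\log\rho(p_0,p_1)$ and
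\[
J(c,d)=c\,\KL(p_0\|\bar p)+d\,\KL(p_1\|\bar p),\qquad \bar p=\frac{cp_0+dp_1}{c+d}.
\]
This covers every Polish sample space, since such a space embeds as a Borel subset of $[0,1]^{\mathbb N}$. The lower bounds need only the no-change laws $\bar p^\infty$ and $p_1^\infty$, which live on the original space. The function $J$ is the generalized Jensen--Shannon divergence, familiar from classification with training sequences on finite alphabets \citep{gutman89,haghifam21,li24}.

\paragraph{Gaussian means.} Let $\X=\Theta_0=\Theta=[-\infty,\infty]$, with $\cP_\theta=\{\mathcal N(\theta,1)\}$ for real $\theta$, and with $\cP_{\pm\infty}$ consisting of the point mass at $\pm\infty$. For real $\theta_0,\theta_1$ and $\Delta=|\theta_1-\theta_0|$,
\[
B=\frac{\Delta^2}{4},\qquad J(c,d)=\frac{cd\,\Delta^2}{2(c+d)},\qquad D(c)=\frac{2c}{c\Delta^2-2}\quad\text{for }c\Delta^2>2 .
\]

\section{Connection to e-detectors}\label{sec:edetectors}

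An e-detector \citep{shin24} is a nonnegative adapted process $M$ with $\E_\infty[M_\sigma]\le\E_\infty[\sigma]$ for all stopping times $\sigma$. \citet{ramdas26a} showed that $\tau'$ is the first time at which some e-detector reaches $1/\alpha$ if and only if, under every no-change law,
\begin{equation}\label{eq:optional}
\Prob_\infty(\tau'\le\sigma,\ \tau'<\infty)\le\alpha\,\E_\infty[\sigma]\qquad\text{for all stopping times }\sigma .
\end{equation}
This condition implies \eqref{eq:valid}. It holds for Lorden's repeated tests, for the \rfcs\ with any CSs satisfying \eqref{eq:cover}, and for the ARL detector of \citet{saha26} with any e-processes. The next result shows that it has a large price. It involves the Chernoff information
\[
\Gamma(p_0,p)=\sup_{0<s<1}\chi(s),\qquad \chi(s)=-\log\int(dp_0)^s(dp)^{1-s}.
\]

\begin{theorem}[A barrier for e-detectors]\label{thm:barrier}
Let the stream have law $p_0^T\otimes p_1^\infty$ under $\Prob_T$. Suppose that $\tau'$ satisfies \eqref{eq:optional}, in the filtration $(\F_n)$, under the law $p^T\otimes p_1^\infty$ for some fixed $p$ (for example $p=p_1$). Then
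\[
\E_T[(\tau'-T)^+]\ge\frac1{2\alpha}\int\min(dp_0^T,dp^T)-T .
\]
If $T=\lceil cL\rceil$ and $c\,\Gamma(p_0,p)<1$, the right side is $\alpha^{-(1-c\Gamma(p_0,p))+o(1)}$.
\end{theorem}

The proof is in Section~\ref{proof:barrier}. Since $\chi$ is concave and nonnegative, $\chi(s)\le\chi(s)+\chi(1-s)\le2\chi(1/2)$, and so $\Gamma(p_0,p)\le-2\log\rho(p_0,p)$. The inequality is strict for distinct, mutually absolutely continuous laws, because $\chi$ is then positive on $(0,1)$ and tends to $0$ at both ends.

Consider therefore the second or third example of Section~\ref{sec:examples}, with such a pair $p_0,p_1$. For every $c$ in the nonempty interval $(1/B,\,1/\Gamma(p_0,p_1))$, our delay is logarithmic in $1/\alpha$, while that of every e-detector is polynomial. For Gaussian means with $T=\lceil xL/\Delta^2\rceil$, the expected delays are as follows.
\begin{center}
\begin{tabular}{ccc}
\toprule
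 & \afcs\ (optimal) & any e-detector\\
\midrule
$0<x<4$ & $\alpha^{-(1-x/4)+o(1)}$ & at least $\alpha^{-(1-x/8)+o(1)}$\\[3pt]
$4<x<8$ & $\big(\frac{2x}{x-2}+o(1)\big)L/\Delta^2$ & at least $\alpha^{-(1-x/8)+o(1)}$\\
\bottomrule
\end{tabular}
\end{center}
At $x=6$, for instance, the comparison is between $3\log(1/\alpha)/\Delta^2$ and $\alpha^{-1/4}$. Two remarks delimit this result.
\begin{itemize}
\item The gain is possible because the \afcs\ satisfies \eqref{eq:valid} but not, in general, \eqref{eq:optional}. After a rare, misleading initial sample it raises false alarms faster than rate $\alpha$. Such samples are rare enough that the overall guarantees are unaffected.
\item Theorem~\ref{thm:barrier} concerns the filtration of the observations. The conformal e-detectors of \citet{bhatt26} use a coarser filtration, so only Theorem~\ref{thm:lower} applies to them.
\end{itemize}

\section{Deferred proofs from Sections~\ref{sec:scheme} and~\ref{sec:edetectors}}\label{sec:proofs}

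\subsection{Proof of Theorem~\ref{thm:arl}}\label{proof:arl}

Write $a_m=\alpha_m(\theta_0)$, and let
\[
E_m=\{U_m<\eta a_m\}\cup\big\{\exists n\ge m:\ \theta_0\notin C^{(m)}_n((1-\eta)a_m)\big\}.
\]
The variable $a_m$ is $\F_{m-1}$-measurable. Applying \eqref{eq:cover} on each of the countably many events $\{a_m=a\}$ gives $\Prob_\infty(E_m\mid\F_{m-1})\le a_m$.

If $S_n=\emptyset$, then $\theta_0\notin S_n$, so $E_m$ occurs for some $m\le n$. Hence $\Prob_\infty(\tau\le n)\le\sum_{m\le n}\E_\infty[a_m]\le n\E_\infty[\bar\alpha]$.

For the ARL we may assume that $\tau<\infty$ almost surely. Then $E_m$ occurs for some $m\le\tau$, and therefore
\[
\frac1{\bar\alpha}\le\sum_{m\ge1}\one\{\tau\ge m\}\,\frac{\one_{E_m}}{a_m}.
\]
Since $\{\tau\ge m\}\in\F_{m-1}$, the $m$th term has expectation at most $\Prob_\infty(\tau\ge m)$. Summing over $m$ gives $\E_\infty[1/\bar\alpha]\le\E_\infty[\tau]$, and Jensen's inequality gives $\E_\infty[1/\bar\alpha]\ge1/\E_\infty[\bar\alpha]$.

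Finally, the levels \eqref{eq:levels} satisfy
\[
\E_\infty[\bar\alpha]\le(1-\eta)\alpha+\frac{\eta\alpha}N\sum_{i=1}^Ne^i\,\Prob_\infty\big(\exists n:\theta_0\notin C^{(1)}_n(e^{-i})\big)\le\alpha .
\]
This completes the proof.\qed

\subsection{Proof of Theorem~\ref{thm:width}}\label{proof:width}

We first record the effect of the clock. Let $\lambda>0$ be $\F_n$-measurable. Consider an event in $\F_n$ on which $\alpha_m(\theta)\ge\lambda$ for all $\theta\in S_n$ and all $m>n$. On this event, the first $m>n$ with $U_m<\eta\lambda$ has $S_m=\emptyset$, and so
\begin{equation}\label{eq:clock}
\E_T[(\tau-n)^+\mid\F_n]\le\max\{1,\ 1/(\eta\lambda)\}.
\end{equation}
The choice $\lambda=(1-\eta)\alpha$ is always allowed, and it gives
\begin{equation}\label{eq:clock0}
\E_T[(\tau-n)^+\mid\F_n]\le1/\gamma .
\end{equation}

Fix $\delta$ with $u=u(\delta)<\infty$, and let $G$ be the event that $\theta_0\in C^{(1)}_T(\delta)$ and $\theta_1\in C^{(T+1)}_{T+u}(\beta)$. Then $\Prob_T(G^c)\le\delta+\beta$, so \eqref{eq:clock0} yields
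\[
\E_T[(\tau-T)^+]\le u+\frac{\delta+\beta}{\gamma}+\E_T[(\tau-T-u)^+\one_G].
\]
On $G$ the two sets are disjoint, by the triangle inequality. The second of them contains $S_{T+u}$.

If $\delta=\beta$, the first set also contains $S_{T+u}$. Then $\tau\le T+u$ on $G$, and the bound is $u+2\beta/\gamma\le u+2/\eta$.

If $\delta=e^{-i}$, then on $G$ every $\theta\in S_{T+u}$ lies outside $C^{(1)}_T(e^{-i})$. It therefore has $\alpha_m(\theta)\ge\eta\alpha e^i/N$ for all $m>T$. By \eqref{eq:clock}, the last expectation is at most $1+Ne^{-i}/(\eta^2\alpha)$. The claim follows because $1+\beta/\gamma=1/\eta$ and $\gamma\ge\eta^2\alpha$.\qed

\subsection{Proof of Theorem~\ref{thm:upper}}\label{proof:upper}

\paragraph{Background.} We use the following standard facts. The space $\M$ is compact, and $\KL$ is jointly lower semicontinuous (lsc). The Donsker--Varadhan formula states that $\KL(q\|p)=\sup_f\{q(f)-\log p(e^f)\}$, where $f$ ranges over the continuous functions. Sanov's theorem in Laplace form states that, for the empirical law $\qh$ of $j$ i.i.d.\ draws from $p_0$ and any continuous $\phi:\M\to\mathbb R$,
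\begin{equation}\label{eq:sanov}
\lim_{j\to\infty}\frac1j\log\E\big[e^{-j\phi(\qh)}\big]=-\inf_{q\in\M}\{\KL(q\|p_0)+\phi(q)\}.
\end{equation}
See \citet[Chapters 1 and 2]{dupuis97}. Next, put $\|q-q'\|_R=\max_{r\le R}|q(f_r)-q'(f_r)|$. By Hoeffding's inequality, there is $\kappa=\kappa(R,\eps)>0$ such that the empirical law $\qh$ of $k$ i.i.d.\ draws from any $p$ satisfies
\begin{equation}\label{eq:hoeffding}
\Prob(\|\qh-p\|_R>\eps)\le2Re^{-\kappa k}.
\end{equation}

\begin{lemma}\label{lem:dini}
If lsc functions $g_R$ on a compact space increase pointwise to $g$, then $\inf g_R\uparrow\inf g$.
\end{lemma}
\begin{proof}
For $a<\inf g$, the open sets $\{g_R>a\}$ increase and cover the space. So one of them is the whole space.
\end{proof}

\begin{lemma}\label{lem:cs}
The functions $I_R$ are nonnegative and jointly lsc, they increase to $I$, and
\begin{equation}\label{eq:lip}
|I_R(q,\theta)-I_R(q',\theta)|\le\|q-q'\|_R\qquad\text{for all }\theta .
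\end{equation}
The sets \eqref{eq:ucs} form a family of CSs, and the resulting $\tau$ is a stopping time.
\end{lemma}
\begin{proof}
Nonnegativity follows from $f_1=0$, and \eqref{eq:lip} is immediate. If $\theta_n\to\theta$, every limit point of a sequence $p_n\in\cP_{\theta_n}$ lies in $\cP_\theta$. As $\M$ is compact, $\theta\mapsto\psi_\theta(f)$ is upper semicontinuous, and so $I_R$ is lsc.

The function $q(f)-\log p(e^f)$ is concave and continuous in $f$. It is convex and continuous in $p$, which ranges over the compact convex set $\cP_\theta$. The minimax theorem of \citet{sion58} and the Donsker--Varadhan formula give
\[
\sup_f\{q(f)-\psi_\theta(f)\}=\min_{p\in\cP_\theta}\sup_f\{q(f)-\log p(e^f)\}=I(q,\theta).
\]
The map $f\mapsto q(f)-\psi_\theta(f)$ is Lipschitz in the uniform norm, so the supremum may be taken over $(f_r)$. Thus $I_R\uparrow I$.

Under a no-change law with parameter $\theta$, the process $\exp\sum_{t=m}^n\{f_s(X_t)-\psi_\theta(f_s)\}$, $n\ge m-1$, is a nonnegative supermartingale starting at $1$. If $\theta$ ever leaves $C^{(m)}(\delta)$, then this process exceeds $e^s/\delta$ for some $s\ge1$. By Ville's inequality, this has conditional probability at most $\sum_{s\ge1}\delta e^{-s}<\delta$. This proves \eqref{eq:cover}, and the sets clearly shrink in $n$ and $\delta$.

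Finally, the indicators in \eqref{eq:levels} are indicators of open sets, so $\alpha_m$ is jointly lsc in the data and $\theta$. Hence the condition $\theta\in S_n$ defines a closed subset of the compact space $(\X\times[0,1])^n\times\Theta_0$. Its projection $\{S_n\ne\emptyset\}$ is closed.
\end{proof}

Validity now follows from Theorem~\ref{thm:arl}. For the delay, put $j=\lceil cL\rceil$ and $\qh_0=\qh_{1,j}$, and note that $T\ge cL$ means $T\ge j$. In the four steps below, $\alpha$ is sufficiently small, and no constant or $o(1)$ term depends on $T$. All block lengths are of order $L$, so they lie between any fixed $R$ and $W$.

\paragraph{Step 1. Evidence from two blocks adds up.}
Fix any $R$, and let $\Lambda=R+1+\log\frac{N}{\eta(1-\eta)}$, so that $e^\Lambda=O(L)$. Let $a(\theta)=\min\{jI_R(\qh_0,\theta),2L\}$. We claim that
\begin{equation}\label{eq:boost}
\alpha_m(\theta)\ge\alpha\,e^{a(\theta)-\Lambda}\qquad\text{for all }m>j\text{ and all }\theta .
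\end{equation}
Let $i$ be the integer with $a(\theta)-R-1\le i<a(\theta)-R$. Then $i\le N$. If $i\ge1$, then $jI_R(\qh_0,\theta)>i+R$, so $\theta\notin C^{(1)}_j(e^{-i})$ and $\alpha_m(\theta)\ge\eta\alpha e^i/N$. If $i\le0$, then $a(\theta)\le R+1$, and we use $\alpha_m(\theta)\ge(1-\eta)\alpha$. Both cases give \eqref{eq:boost}.

Now let $m>j$, $R\le k\le W$ and $\theta\in S_{m+k-1}$. By \eqref{eq:ucs} and \eqref{eq:boost},
\[
kI_R(\qh_{m,k},\theta)\le R+\log\frac1{(1-\eta)\alpha_m(\theta)}\le L+2\Lambda-a(\theta).
\]
The left side is nonnegative and $2\Lambda<L$, so $a(\theta)<2L$. We conclude that
\begin{equation}\label{eq:key}
jI_R(\qh_0,\theta)+kI_R(\qh_{m,k},\theta)\le L+2\Lambda<2L\qquad\text{for all }\theta\in S_{m+k-1}.
\end{equation}

\paragraph{Step 2. Detection with high probability.}
Let $d>D(c)$, so that $J(c,d)>1$. By Lemmas~\ref{lem:dini} and~\ref{lem:cs}, there are $R$ and $\eps>0$ with
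\begin{equation}\label{eq:margin}
cI_R(p_0,\theta)+dI_R(p_1,\theta)\ge1+2\eps\qquad\text{for all }\theta\in\Theta_0 .
\end{equation}
Let $k=\lceil dL\rceil$. Suppose that $\|\qh_0-p_0\|_R$ and $\|\qh_{T+1,k}-p_1\|_R$ are both at most $\eps/(c+d)$. By \eqref{eq:lip}, the left side of \eqref{eq:key} with $m=T+1$ is then at least $(1+\eps)L>L+2\Lambda$ for every $\theta\in\Theta_0$. So $S_{T+k}=\emptyset$. By \eqref{eq:hoeffding}, there is $\kappa'>0$ with
\begin{equation}\label{eq:whp}
\Prob_T(\tau>T+k)\le4R\,\alpha^{\kappa'}.
\end{equation}
As $d>D(c)$ was arbitrary, this proves (c).

\paragraph{Step 3. The cost of a misleading pre-change sample.}
We show that for every $b\in(0,B)$ there is a constant $K$ such that, with $k'=\lceil KL\rceil$,
\begin{equation}\label{eq:tail}
\E_T[(\tau-T-k')^+]\le O(1)+\alpha^{cb-1-o(1)}.
\end{equation}
The constants $R$ and $\eps$ in this step are chosen afresh. On the compact space $\M\times\Theta_0$, consider the lsc functions
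\[
g_R(q,\theta)=\KL(q\|p_0)+I_R(q,\theta)+R\,I_R(p_1,\theta).
\]
They increase with $R$. For $\theta\ne\theta_1$ the limit is infinite, since $I(p_1,\theta)>0$. If $\theta_1\in\Theta_0$, the limit at $\theta_1$ is $\KL(q\|p_0)+I(q,\theta_1)$. This is at least $B$. Indeed, whenever the left side below is finite, Jensen's inequality gives, in terms of densities,
\[
\KL(q\|p_0)+\KL(q\|p)=-2\int\log\frac{\sqrt{p_0\,p}}{q}\,dq\ \ge\ -2\log\rho(p_0,p).
\]
Fix $b'\in(b,B)$. By Lemma~\ref{lem:dini}, there is $R$ with
\begin{equation}\label{eq:gR}
g_R\ge b'\quad\text{on }\M\times\Theta_0 .
\end{equation}
Put $\eps=(b'-b)/(2R)$, and define (with $\inf\emptyset=\infty$)
\[
V=\{\theta\in\Theta_0:I_R(p_1,\theta)\le2\eps\},\qquad
\phi(q)=\min\Big\{b,\ \inf_{\theta\in V}I_R(q,\theta)\Big\}.
\]
The function $\phi$ is continuous by \eqref{eq:lip}, and $\KL(q\|p_0)+\phi(q)\ge b$ for all $q$ by \eqref{eq:gR}. So \eqref{eq:sanov} gives
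\begin{equation}\label{eq:laplace}
\E_T\big[e^{-j\phi(\qh_0)}\big]\le\alpha^{cb-o(1)}.
\end{equation}

Take $K=\max\{2/\eps,1/\kappa(R,\eps)\}$ and $G=\{\|\qh_{T+1,k'}-p_1\|_R\le\eps\}$. Then $\Prob_T(G^c)\le2R\alpha$ by \eqref{eq:hoeffding}. By \eqref{eq:key}, every $\theta\in S_{T+k'}$ has $I_R(\qh_{T+1,k'},\theta)\le2L/k'\le\eps$. Hence $S_{T+k'}\subset V$ on $G$. By \eqref{eq:boost}, we may therefore apply \eqref{eq:clock} on $G$, with $n=T+k'$ and
\[
\lambda=\alpha\exp\big(\min\{j\phi(\qh_0),2L\}-\Lambda\big).
\]
Using \eqref{eq:clock0} on $G^c$, we obtain
\[
\E_T[(\tau-T-k')^+]\le\frac{2R\alpha}{\gamma}+1+\frac{e^\Lambda}{\eta\alpha}\Big(\E_T\big[e^{-j\phi(\qh_0)}\big]+\alpha^2\Big).
\]
Together with \eqref{eq:laplace} and $e^\Lambda=O(L)$, this proves \eqref{eq:tail}. If $cB\le1$, adding $k'=O(L)$ and letting $b\uparrow B$ proves (b).

From now on let $cB>1$, and choose $b\in(1/c,B)$. Taking $q=p_0$ in \eqref{eq:gR} shows that $J(c,cR)\ge cb'>1$, so $D(c)<\infty$. Let $d>D(c)$ and $k=\lceil dL\rceil$. By \eqref{eq:whp} and \eqref{eq:tail},
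\[
\E_T[(\tau-T-k)^+]\le k'\,\Prob_T(\tau>T+k)+\E_T[(\tau-T-k')^+]=O(1).
\]
The event $\{\tau>T\}$ has the same probability under $\Prob_T$ as under the no-change law $p_0^\infty$. If $T\le1/(2\alpha)$, validity makes this probability at least $1/2$. For such $T$ we get
\begin{equation}\label{eq:early}
\E_T[\tau-T\mid\tau>T]\le k+O(1).
\end{equation}

\paragraph{Step 4. Changes later than $1/(2\alpha)$.}
We first bound $\Prob_T(\tau>T)$ from below, working under $p_0^\infty$. Let $A_0=\{\bar\alpha>\sqrt\alpha\}$, and for $1\le m\le T$ let
\[
A_m=\{U_m<\eta\sqrt\alpha\}\cup\big\{\theta_0\notin C^{(m)}_{m+W-1}\big((1-\eta)\sqrt\alpha\big)\big\}.
\]
Each of these events has probability at most $\sqrt\alpha$; for $A_0$ this is Markov's inequality. The CSs \eqref{eq:ucs} stop changing after $W$ observations. So if none of the events occurs, then $\theta_0\in S_T$.

For the same reason, $A_0$ depends only on the times $1,\ldots,W$, and $A_m$ only on the times $m,\ldots,m+W-1$. Each event is thus independent of the $\sigma$-field generated by all but at most $2W$ of the others. In this situation the Lov\'asz local lemma \citep[Lemma 5.1.1]{alon16} states that, if each event has probability at most $x(1-x)^{2W}$ for some $x\in(0,1)$, then with probability at least $(1-x)^{T+1}$ none of them occurs. Since $W\sqrt\alpha\to0$, we may take $x=2\sqrt\alpha$. Hence
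\begin{equation}\label{eq:survive}
\Prob_T(\tau>T)\ge(1-2\sqrt\alpha)^{T+1}.
\end{equation}

Return to $\Prob_T$, and to the constants $R,\eps$ of \eqref{eq:margin}. Let $\ell=\lceil4cL/\eps\rceil$, and choose $\lfloor(T-j)/\ell\rfloor$ disjoint blocks of length $\ell$ in $\{j+1,\ldots,T\}$. Let $H\in\F_T$ be the event that at least one block has an empirical law $\qh$ with $\|\qh-p_0\|_R\le\eps/(2c)$. By independence and \eqref{eq:hoeffding}, $\Prob_T(H^c)\le2^{-\lfloor(T-j)/\ell\rfloor}$.

On $H$, apply \eqref{eq:key} to that block. Every $\theta\in S_T$ has $I_R(p_0,\theta)\le2L/\ell+\eps/(2c)\le\eps/c$, and so $dI_R(p_1,\theta)\ge1+\eps$ by \eqref{eq:margin}. Any post-change block of length $k$ with $\|\qh-p_1\|_R\le\eps/(2d)$ then has $kI_R(\qh,\theta)\ge(1+\eps/2)L$ for all $\theta\in S_T$. By \eqref{eq:key}, the detector stops by the end of such a block. Consecutive post-change blocks are independent of each other and of $\F_T$, and each is of this kind with probability $1-o(1)$. Therefore $\E_T[(\tau-T)^+\mid\F_T]\le(1+o(1))k$ on $H$.

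Using \eqref{eq:clock0} on $H^c$, together with \eqref{eq:survive}, we find
\[
\E_T[\tau-T\mid\tau>T]\le(1+o(1))k+\frac{2^{-\lfloor(T-j)/\ell\rfloor}}{\gamma\,(1-2\sqrt\alpha)^{T+1}} .
\]
Here $j$ and $\ell$ are $O(L)$, and $\ell\sqrt\alpha\to0$. For $T>1/(2\alpha)$, the last term is thus at most $\gamma^{-1}e^{-T/(4\ell)}\le\gamma^{-1}e^{-1/(8\alpha\ell)}=o(1)$. Combining this with \eqref{eq:early} and letting $d\downarrow D(c)$ proves (a).

It remains to find the limit of $D(c)$. For fixed $d>0$, the lsc functions $cI(p_0,\cdot)+dI(p_1,\cdot)$ increase with $c$. Their limit is $dI(p_1,\theta_0)$ at $\theta_0$, and is infinite elsewhere. By Lemma~\ref{lem:dini}, $J(c,d)\uparrow dI(p_1,\theta_0)$, and so $D(c)\downarrow1/I(p_1,\theta_0)$.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}\label{proof:lower}

\paragraph{Proof of (a).} We use the change-of-measure argument of \citet{lai98}, applied to both segments of the stream. Choose $d',d''$ with $d<d'<D(c)<d''$, so that $J(c,d')\le1<J(c,d'')$. Since $J(c,\cdot)$ is finite at $d'$, it is finite on $(0,\infty)$. It is also concave, being an infimum of affine functions. Hence $J(c,d)<1$. So there are $\theta\in\Theta_0$, laws $p,p'\in\cP_\theta$ and $\eps>0$ with
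\[
c\,\KL(p_0\|p)+d\,\KL(p_1\|p')\le1-2\eps .
\]
The law $Q=p^T\otimes(p')^\infty$ is a no-change law. Let $n=T+\lfloor dL\rfloor$, and let $Z$ be the log-likelihood ratio of $\Prob_T$ to $Q$ on $\F_n$. By the law of large numbers, $Z/L$ converges in $\Prob_T$-probability to the left side of the last display. By validity,
\[
\Prob_T(\tau'\le n)\le\Prob_T\big(Z>(1-\eps)L\big)+e^{(1-\eps)L}\,Q(\tau'\le n)\le o(1)+\alpha^\eps n\to0 .
\]

\paragraph{Proof of (b).} We may assume that $B<\infty$, so that $\theta_1\in\Theta_0$, and that $\E_T[\tau']<\infty$. For $p\in\cP_{\theta_1}$, the law $Q=p^T\otimes p_1^\infty$ is a no-change law. Therefore
\[
\E_Q[1/\tau']=\int_0^1Q(\tau'\le1/s)\,ds\le\int_0^1\min\{1,\alpha/s\}\,ds=\alpha(1+L).
\]
The product laws $\Prob_T$ and $Q$ differ only in their first $T$ factors. By the Cauchy--Schwarz inequality,
\[
\rho(p_0,p)^{2T}=\Big(\int\sqrt{d\Prob_T\,dQ}\Big)^2\le\E_T[\tau']\;\E_Q[1/\tau']\le\alpha(1+L)\,\E_T[\tau'].
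\]
Take the supremum over $p$, and use $\tau'\le T+(\tau'-T)^+$.\qed

\subsection{Proof of Theorem~\ref{thm:barrier}}\label{proof:barrier}

Let $Q=p^T\otimes p_1^\infty$. Define a function $h$ of $(X_i,U_i)_{i\le T}$ by integrating $(\tau'-T)^+$ over all later coordinates, with the later observations i.i.d.\ from $p_1$. Then $h$ is the conditional expectation of $(\tau'-T)^+$ given $\F_T$ under both $\Prob_T$ and $Q$.

Let $A=\{h\le1/(2\alpha)\}$, and consider the stopping time $\sigma$ that equals $\max(T,\tau')$ on $A$ and $T$ otherwise. On $A$ we have $\tau'\le\sigma<\infty$ almost surely. So \eqref{eq:optional} gives
\[
Q(A)\le\alpha\big(T+\E_Q[h\one_A]\big)\le\alpha T+Q(A)/2,
\]
that is, $Q(A)\le2\alpha T$. Markov's inequality gives $\Prob_T(A^c)\le2\alpha\E_T[(\tau'-T)^+]$. Since $A\in\F_T$,
\[
\int\min(dp_0^T,dp^T)\le Q(A)+\Prob_T(A^c)\le2\alpha\big(T+\E_T[(\tau'-T)^+]\big).
\]
This is the first claim. The second follows from the theorem of \citet{chernoff52}, which states that $T^{-1}\log\int\min(dp_0^T,dp^T)\to-\Gamma(p_0,p)$.\qed

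\section{Conclusion}\label{sec:conclusion}

The ARL guarantee of repeated confidence sequences survives when each candidate parameter is tested at its own data-dependent level. This yields a single detector that needs the fewest possible pre-change observations, to first order, and attains the optimal delay on both sides of that threshold. E-detectors in the filtration of the observations cannot do this in general. The validity theorem and the width-based delay bound allow dependent data, while the sharp rates are asymptotic and assume i.i.d.\ segments. At the critical value $cB=1$ we have shown only that the delay is at most $\alpha^{-o(1)}$. The CSs \eqref{eq:ucs} were chosen for generality, and we have not addressed their efficient computation.

\begin{thebibliography}{99}

\bibitem[Alon and Spencer(2016)]{alon16}
N.~Alon and J.~H. Spencer. \emph{The Probabilistic Method}. Wiley, 4th edition, 2016.

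\bibitem[Bhattacharyya and Ramdas(2026)]{bhatt26}
S.~Bhattacharyya and A.~Ramdas. Optimal distribution-free sequential change detection with conformal martingales. arXiv:2609.27179, 2026.

\bibitem[Chernoff(1952)]{chernoff52}
H.~Chernoff. A measure of asymptotic efficiency for tests of a hypothesis based on the sum of observations. \emph{Annals of Mathematical Statistics}, 23:493--507, 1952.

\bibitem[Dupuis and Ellis(1997)]{dupuis97}
P.~Dupuis and R.~S. Ellis. \emph{A Weak Convergence Approach to the Theory of Large Deviations}. Wiley, 1997.

\bibitem[Gutman(1989)]{gutman89}
M.~Gutman. Asymptotically optimal classification for multiple tests with empirically observed statistics. \emph{IEEE Transactions on Information Theory}, 35:401--408, 1989.

\bibitem[Haghifam et~al.(2021)]{haghifam21}
M.~Haghifam, V.~Y.~F. Tan, and A.~Khisti. Sequential classification with empirically observed statistics. \emph{IEEE Transactions on Information Theory}, 67, 2021. arXiv:1912.01170.

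\bibitem[Ignatiadis et~al.(2024)]{ignatiadis24}
N.~Ignatiadis, R.~Wang, and A.~Ramdas. E-values as unnormalized weights in multiple testing. \emph{Biometrika}, 111:417--439, 2024.

\bibitem[Lai(1998)]{lai98}
T.~L. Lai. Information bounds and quick detection of parameter changes in stochastic systems. \emph{IEEE Transactions on Information Theory}, 44:2917--2929, 1998.

\bibitem[Li and Wang(2024)]{li24}
C.-F. Li and I.-H. Wang. A unified study on sequentiality in universal classification with empirically observed statistics. arXiv:2401.16213, 2024.

\bibitem[Lorden(1971)]{lorden71}
G.~Lorden. Procedures for reacting to a change in distribution. \emph{Annals of Mathematical Statistics}, 42:1897--1908, 1971.

\bibitem[Page(1954)]{page54}
E.~S. Page. Continuous inspection schemes. \emph{Biometrika}, 41:100--115, 1954.

\bibitem[Ram and Ramdas(2026a)]{ram26a}
A.~Ram and A.~Ramdas. Asymptotically optimal sequential change detection for bounded means. arXiv:2602.05272, 2026a.

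\bibitem[Ram and Ramdas(2026b)]{ram26b}
A.~Ram and A.~Ramdas. Power one sequential tests exist for weakly compact $\mathcal P$ against $\mathcal P^c$. arXiv:2604.03218, 2026b.

\bibitem[Ramdas(2026a)]{ramdas26a}
A.~Ramdas. Universality of e-detectors for ARL control. arXiv:2608.12660, 2026a.

\bibitem[Ramdas(2026b)]{ramdas26b}
A.~Ramdas. A complete characterization of sequential testability and change detectability in i.i.d.\ models. arXiv:2609.05752, 2026b.

\bibitem[Saha and Ramdas(2026)]{saha26}
A.~Saha and A.~Ramdas. Non-partitioned e-detectors for nonparametric sequential change detection. arXiv:2607.28322, 2026.

\bibitem[Shafer et~al.(2011)]{shafer11}
G.~Shafer, A.~Shen, N.~Vereshchagin, and V.~Vovk. Test martingales, Bayes factors and $p$-values. \emph{Statistical Science}, 26:84--101, 2011.

\bibitem[Shekhar and Ramdas(2023)]{shekhar23}
S.~Shekhar and A.~Ramdas. Reducing sequential change detection to sequential estimation. arXiv:2309.09111, 2023.

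\bibitem[Shin et~al.(2024)]{shin24}
J.~Shin, A.~Ramdas, and A.~Rinaldo. E-detectors: a nonparametric framework for sequential change detection. \emph{New England Journal of Statistics in Data Science}, 2, 2024.

\bibitem[Sion(1958)]{sion58}
M.~Sion. On general minimax theorems. \emph{Pacific Journal of Mathematics}, 8:171--176, 1958.

\end{thebibliography}

\end{document}
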